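\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\newcommand{\pa}{\partial}
\newcommand{\mi}{\underline}
\newcommand{\ma}{\overline}
\newcommand{\expr}{\leftrightharpoons}
\newcommand{\one}{1^{\otimes}}
\newcommand{\flip}{\mathcal{D}}
\newcommand{\NH}{\mathcal{N}}
\newcommand{\LL}{\mathbb{LL}}
\newcommand{\ELL}{\mathbb{ELL}}
\newcommand{\SSLL}{\mathbb{SSLL}}
\newcommand{\DLL}{\mathbb{DLL}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\dn}{\mathsf{dn}}
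\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\rex}{rex}
\DeclareMathOperator{\term}{term}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\gd}{gd}

\title{Singular light leaves and the nilHecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Elias, Ko, Libedinsky and Patimo that singular double leaves form a basis for morphisms between singular Bott--Samelson bimodules. It uses neither the Hom formula nor the classification of singular Soergel bimodules, and it does not need reflection faithfulness.
\end{abstract}

\maketitle
\tableofcontents

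\section{Introduction}

\subsection{Subject of the paper and motivation}

Soergel bimodules \cite{Soe} categorify the Hecke algebra of a Coxeter system. Williamson's \emph{singular Soergel bimodules} \cite{Wil} refine them to a $2$-category with one object for each finite standard parabolic subgroup, and play for partial flag varieties the role that Soergel bimodules play for the full flag variety. They are obtained from \emph{singular Bott--Samelson bimodules} by taking sums, shifts and summands. To compute with them, one therefore wants bases for the morphism spaces between singular Bott--Samelson bimodules.

In the regular case, such bases are given by Libedinsky's double leaves \cite{Lib1,Lib2}, which were turned into diagrams in \cite{EW}. Elias, Ko, Libedinsky and Patimo \cite{EKLP} constructed \emph{singular double leaves} in the diagrammatic calculus of \cite{ESW}, and their main theorem says that these are bases too.

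The purpose of this paper is to give a simpler proof of that theorem. The proof applies to the morphisms of \cite{EKLP}, for all the choices allowed there. It also needs one hypothesis fewer: the realization must be faithful, but it need not be reflection faithful.

\subsection{Double leaves and the Hom formula}

The proof in \cite[\S 8]{EKLP}, which is the only one we know of, first shows that light leaves are linearly independent and then counts them. Independence is shown by evaluating on test elements. This takes an algorithm for resolving diagrams with circles, the almost dual bases of \cite{EKLP1}, the combinatorics of dual sequences, and the description of lower terms from \cite{EKLP2}. The count takes a Deodhar formula in the Hecke algebroid, the degrees of the diagrams, and the Soergel--Williamson Hom formula. To pass from light leaves to double leaves, one then uses duality and Williamson's classification of the indecomposable bimodules.

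None of these ingredients is used here, and from \cite{EKLP} we take only definitions. Beyond basic algebra, we rely on the theorems of Kilmoyer and Howlett on double cosets, and on the classical properties of Demazure operators which are needed to define the diagrams. Two results of Elias and Ko \cite{EKo} are quoted, but only to know that the choices in the construction can be made.

\subsection{Singular light leaves as operators}

An element of a singular Bott--Samelson bimodule is a sum of tensors $a_0\ot\cdots\ot a_d$ of polynomials. Replacing each tensor sign by an inclusion or a Frobenius trace turns it into an operator
\[ a_0\,\pa_{\sigma_1}\,a_1\cdots\pa_{\sigma_d}\,a_d, \]
which can be expanded in the nilHecke algebra. Our proof rests on the following observation. \emph{The elementary light leaf for an ascending step does not change this operator.} Indeed, none of the generators from which it is built does. So these diagrams, however complicated, never have to be evaluated.

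For a reduced expression of a double coset $p$, the twisted Leibniz rule gives the top coefficient of the operator. This coefficient defines a ring homomorphism $\pi$ to the standard bimodule $R_p$, and all we need to know about a single step of a light leaf can be read from it (Proposition \ref{prop:step}).

The rest is formal. One induction gives a filtration of the Bott--Samelson bimodule in which each upside-down light leaf has leading term $\pi$. A second gives a filtration of its morphisms to $R_p$ in which each light leaf has leading term $1$. Together they filter the morphism space between two Bott--Samelson bimodules, and the leading term of a double leaf is the polynomial in its middle. This proves spanning and linear independence at once, which is our main result, Theorem \ref{thm:main}.

Several of these ideas have a history. Filtering by standard bimodules, and computing morphisms by adjunction one step at a time, is the method of Soergel \cite{Soe} and Williamson \cite{Wil}. In particular, a filtration as in Proposition \ref{prop:step}(3) is obtained by Schubert calculus in \cite[\S 4]{Wil}. Abe \cite{Abe1} proved the regular light leaves theorem without the Hom formula, and later extended Williamson's theory beyond the reflection faithful case \cite{Abe2}. Our last step resembles the construction of cellular bases for tilting modules in \cite{AST}. The operator attached to $1\ot\cdots\ot1$ is studied in \cite{EKLP1}, and a link between double leaves and Leibniz rules was found for atomic cosets in \cite{EKLP3}. Proposition \ref{prop:E} is a relative of the double coset bases of quiver Schur algebras \cite{SW,MS}. What we add is the observation above, and its use to match the leaves with the filtrations directly.

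\subsection{Outline of the paper}

Part 1 is background. Section \ref{sec:cosets} treats double cosets, and Section \ref{sec:bimodules} treats bimodules and diagrams. In Part 2, Section \ref{sec:construction} recalls the construction of double leaves and states the theorem, and Section \ref{sec:proofs} proves it. A reader who knows \cite{EKLP} can look at \eqref{eq:sigma}, Definition \ref{def:push} and the notation of Section \ref{sec:construction}, and then turn to the proofs. Section numbers in \cite{EKLP} refer to the arXiv version.

\part{Background material}

\section{Double cosets and Grassmannian pairs}\label{sec:cosets}

Nothing in this section is new. The terminology mostly follows \cite{EKo,EKLP}.

\subsection{Expressions for double cosets}

Let $(W,S)$ be a Coxeter system with length function $\ell$. The letters $I,J,K,L,Q$ always denote \emph{finitary} subsets of $S$. Thus $W_I$ is finite, with longest element $w_I$ of length $\ell(I)$. We write $Js$ for $J\sqcup\{s\}$, and $x.y$ for a product in $W$ in which the lengths add. An \emph{$(I,J)$-coset} is an element $p$ of $W_I\backslash W/W_J$. Its shortest and longest elements are $\mi p$ and $\ma p$.

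An \emph{$(I,J)$-expression} is a sequence $X=[I_0,\ldots,I_d]$ from $I_0=I$ to $I_d=J$, in which each step either adds one simple reflection (an \emph{ascending} step) or removes one (a \emph{descending} step). We also record it by its steps, as in $[I+s-t]$, and we denote concatenation by $\circ$. Put
\begin{equation}\label{eq:sigma}
\sigma_k=\begin{cases}\id&\text{if }I_{k-1}\subset I_k,\\ w_{I_{k-1}}w_{I_k}&\text{if }I_{k-1}\supset I_k,\end{cases}
\qquad \sigma_X=\sigma_1\cdots\sigma_d.
\end{equation}
Then $X$ is a \emph{reduced expression} for $p$, written $X\expr p$, if
\[ \ma p=\sigma_1.\sigma_2.\cdots.\sigma_d.w_J, \]
see \cite[\S 2.2]{EKLP1}. If moreover $p\subset W_L$, then every $\sigma_k$ lies in $W_L$, and descending induction on $k$ shows that every $I_k$ is contained in $L$.

\subsection{Redundancy}

The \emph{left} and \emph{right redundancy} of an $(I,J)$-coset $p$ are
\[ \LR(p)=I\cap\mi pJ\mi p^{-1},\qquad \RR(p)=\mi p^{-1}\LR(p)\,\mi p\subset J. \]

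\begin{thm}[{Kilmoyer, Howlett, see \cite[\S 2.7]{Car}}]\label{thm:KH}
We have $W_I\cap\mi pW_J\mi p^{-1}=W_{\LR(p)}$. Each element of $p$ is uniquely a product $u\mi px$, with $u\in W_I$ and with $x\in W_J$ minimal in $W_{\RR(p)}x$. The lengths add in this product.
\end{thm}

In particular,
\begin{equation}\label{eq:maxmin} \ma p\in w_I\,\mi p\,W_J. \end{equation}

We call a reduced expression for $p$ \emph{anchored} if it begins by descending from $I$ to $\LR(p)$. Every coset has an anchored reduced expression, for instance one which factors through its core \cite[Proposition 4.28]{EKo}.

\subsection{Reduction to Grassmannian pairs}

The construction of light leaves uses the following lemma from \cite[\S 2.3]{EKLP}. We include a proof.

\begin{lem}\label{lem:grass}
Let $J\subset L$, let $q$ be an $(I,L)$-coset, and put $Q=\RR(q)$. Then $m\mapsto p=W_I\mi q\,m$ is a bijection from the $(Q,J)$-cosets in $W_L$ to the $(I,J)$-cosets in $q$, and
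\[ \mi p=\mi q.\mi m,\qquad W_{\LR(p)}=\mi q\,W_{\LR(m)}\,\mi q^{-1}. \]
If $Z$ is a reduced expression for the $(I,Q)$-coset $z$ containing $\mi q$, then $\sigma_Z=w_I\mi qw_Q$, and $X\expr m$ implies $Z\circ X\expr p$.
\end{lem}

\begin{proof}
Since $W_L\cap\mi q^{-1}W_I\mi q=W_Q$, the map $W_Qx\mapsto W_I\mi qx$ is a bijection $W_Q\backslash W_L\to W_I\backslash q$. It commutes with the right action of $W_J$, which gives the first claim. The elements of $p$ are the products $u.\mi q.x$ with $u\in W_I$ and with $x\in m$ minimal in $W_Qx$. The shortest such $x$ is $\mi m$ and the longest is $w_Q\ma m$. Hence $\mi p=\mi q.\mi m$ and $\ma p=w_I.\mi q.(w_Q\ma m)$. As $\mi mW_J\mi m^{-1}\subset W_L$, we get
\[ \mi q^{-1}W_{\LR(p)}\mi q=\mi q^{-1}W_I\mi q\cap\mi mW_J\mi m^{-1}=W_Q\cap\mi mW_J\mi m^{-1}=W_{\LR(m)}. \]
Finally $z=W_I\mi q$, so $\sigma_Z.w_Q=\ma z=w_I.\mi q$. The formula for $\ma p$ now reads $\ma p=\sigma_Z.\ma m$, which is the last claim.
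\end{proof}

The case $J=L$ is allowed. It matches $q$ with the $(Q,L)$-coset $n=W_L$, for which $\LR(n)=Q$. When $L=Js$, one calls $m\subset n$ the \emph{Grassmannian pair} of $p\subset q$.

\section{Singular Bott--Samelson bimodules and diagrammatics}\label{sec:bimodules}

This section recalls material from \cite{Wil,ESW}. Only the names in Definition \ref{def:push} are ours.

\subsection{Assumptions and notation}\label{ssec:assume}

Let $V$ be a realization of $(W,S)$ over a field $\Bbbk$, with simple roots $\alpha_s$. Let $R=\Sym(V)$, let $R^I$ be the ring of $W_I$-invariants, and let $\pa_s(f)=(f-sf)/\alpha_s$. We make the three assumptions of \cite[\S 3.1]{EKLP1}.
\begin{itemize}
\item The realization is \emph{faithful}.
\item It is \emph{balanced}. We use this only through its consequence that the $\pa_s$ satisfy the braid relations, so that $\pa_w$ is defined for $w\in W$.
\item \emph{Generalized Demazure surjectivity} holds: $\pa_I:=\pa_{w_I}$ maps $R$ onto $R^I$ for each finitary $I$.
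\end{itemize}
The kernel of $\pa_s$ is $R^s$. Identifying a polynomial $f$ with multiplication by $f$, we have the operator identities
\begin{equation}\label{eq:nil}
\pa_x\pa_y=\begin{cases}\pa_{xy}&\text{if }xy=x.y,\\0&\text{otherwise,}\end{cases}
\qquad \pa_s\circ f=s(f)\,\pa_s+\pa_s(f).
\end{equation}

For $J\subset L$, the operator $\pa_{w_Lw_J}$ restricts to an $R^L$-linear map $\pa^J_L\co R^J\to R^L$. It is a \emph{Frobenius trace} (\cite{Dem}, see also \cite[\S 4.1]{EKLP1}). This means that $R^J$ has finite bases $\{e_i\}$ and $\{e_i^*\}$ over $R^L$ with $\pa^J_L(e_ie_j^*)=\delta_{ij}$. Hence
\begin{equation}\label{eq:frob} \sum_i e_i\,\pa^J_L(e_i^*b)=b\qquad\text{for all }b\in R^J. \end{equation}

\subsection{Bimodules}

The \emph{singular Bott--Samelson bimodule} of an $(I,J)$-expression $X=[I_0,\ldots,I_d]$ is the $(R^I,R^J)$-bimodule
\[ \BS(X)=R^{I_0}\ot_{R^{I_0\cup I_1}}R^{I_1}\ot_{R^{I_1\cup I_2}}\cdots\ot_{R^{I_{d-1}\cup I_d}}R^{I_d}. \]
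It is also a commutative ring, with unit $\one$. Concatenation of expressions corresponds to tensor product of bimodules. In particular, for $L=Js$, appending the step $[J,L]$ restricts the right action to $R^L$, and appending $[L,J]$ applies $-\ot_{R^L}R^J$.

These bimodules are finitely generated, so every bimodule map between them is a finite sum of homogeneous ones. We may therefore forget the gradings. An undecorated $\Hom$ means all bimodule maps.

The \emph{standard bimodule} $R_p$ of an $(I,J)$-coset $p$ is the ring $R^{\LR(p)}$. Here $R^I$ acts by multiplication, and $b\in R^J$ acts as multiplication by $\mi p(b)$.

\begin{notation}\label{not:poly}
Let $X\expr p$ be anchored and let $f\in R_p$. We regard $f$ as an element of $\BS(X)$ by placing it in the factor $R^{\LR(p)}$ at the end of the initial descent. Multiplication by this element is also denoted $f$.
\end{notation}

\subsection{Diagrams and duality}

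For us, a \emph{diagram} is a formal composite, horizontal and vertical, of identities and of the generators below. Each generator comes with a bimodule map, so each diagram has an \emph{evaluation}, which we denote by the same symbol. Pictures can be found in \cite[\S\S 5.4--5.6]{EKLP}.

For $L=Js$ there are two cups and two caps:
\begin{align*}
\Delta&\co[J]\to[J,L,J],& f&\mapsto\textstyle\sum_i fe_i\ot e_i^*,\\
\mu&\co[J,L,J]\to[J],& f\ot g&\mapsto fg,\\
\pa&\co[L,J,L]\to[L],& f&\mapsto\pa^J_L(f),\\
\iota&\co[L]\to[L,J,L],& f&\mapsto f.
\end{align*}
There are \emph{upward} and \emph{downward crossings}
\[ [J+s+t]\to[J+t+s],\qquad [Jst-s-t]\to[Jst-t-s], \]
which evaluate to the identity of $R^J$. Lastly, one may multiply a tensor factor by a polynomial.

The \emph{flip} $\flip$ reverses vertical composition and preserves horizontal composition. It exchanges $\Delta$ with $\mu$ and $\pa$ with $\iota$, inverts the crossings, and fixes polynomials. We only ever apply it to diagrams, before evaluating them.

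\begin{defn}\label{def:push}
A \emph{pushforward} is a diagram built from $\Delta$, $\pa$, and upward and downward crossings. A \emph{pullback} is the flip of a pushforward.
\end{defn}

A pullback sends $\one$ to $\one$, because $\mu$, $\iota$ and the crossings do.

\begin{ex}\label{ex:left}
The \emph{left-facing crossing} replaces a subword $-s+t$ by $+t-s$, where $s\neq t$ and $Jst$ below is finitary. It is the pushforward
\[ [Js,J,Jt]\xrightarrow{\Delta}[Js,J,Jt,Jst,Jt]\to[Js,J,Js,Jst,Jt]\xrightarrow{\pa}[Js,Jst,Jt]. \]
Its flip is the right-facing crossing. The counterclockwise cap of \cite{EKLP} is $\pa$, which deletes a subword $-s+s$. So every diagram made of left-facing crossings and counterclockwise caps is a pushforward.
\end{ex}

\part{The double leaves basis}

\section{Construction of light leaves and double leaves}\label{sec:construction}

The construction in this section is that of \cite[\S\S 6--7]{EKLP}. In a few places we allow more choices, since the proof does not distinguish between them.

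\subsection{Rex moves}

Any two reduced expressions for a coset are connected by \emph{braid relations}, applied to contiguous subwords \cite[Theorem 5.30]{EKo}. These are the relations $[K+s+t]\expr[K+t+s]$ and $[K-s-t]\expr[K-t-s]$, and the switchback relations $U\expr U'$, where
\[ U=[K+u_0-u_r],\qquad U'=[K-u_1+u_0-u_2+u_1\cdots-u_r+u_{r-1}] \]
for certain $u_i\in Ku_0$ whose values will not matter.

The \emph{elementary rex moves} for the first two relations are the upward and downward crossings. For a switchback, the move $U'\to U$ crosses each $-u_i$ past the $+u_{i-1}$ which follows it, and then caps each resulting pair $-u_i+u_i$. It is a pushforward. The move $U\to U'$ is its flip.

A \emph{rex move}, denoted $\rex$, is a composite of elementary rex moves between reduced expressions for one coset. The flip of a rex move is a rex move.

\subsection{First stage: singlestep light leaves}\label{ssec:step}

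Let $L=Js$, and let $p\subset q$ be an $(I,J)$-coset inside an $(I,L)$-coset. Take $Q$, $m\subset n$ and $Z$ as in Lemma \ref{lem:grass}, and choose an anchored reduced expression $X_m$ for $m$. An \emph{elementary light leaf} is a pushforward
\[ \ELL\co X_m\circ[J,L]\to X_n, \]
where $X_n\expr n$ ascends from $Q$ to $L$ in some order. By Example \ref{ex:left}, the diagram $\ELL([m,n])$ of \cite[\S 7.1]{EKLP} is one.

Such diagrams exist. As long as some minus sign is directly followed by a plus sign, apply a left-facing crossing or a cap there. This lowers the number of pairs of a minus and a later plus, and all subsets stay inside $L$. When the process stops the expression still ends at $L$, so no minus sign is left.

Put $X_p=Z\circ X_m\expr p$ and $X_q=Z\circ X_n\expr q$. The \emph{singlestep light leaves}, called $\SSLL([p,q])$ and $\SSLL([q,p])$ in \cite{EKLP}, are
\begin{align*}
\up&=\id_Z\ot\ELL\co X_p\circ[J,L]\to X_q,\\
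\dn&=(\id\ot\mu)\circ(\flip\up\ot\id)\co X_q\circ[L,J]\to X_p.
\end{align*}
Directly from the definition,
\begin{equation}\label{eq:mates}
\dn(a\ot1)=\flip\up(a),\qquad \flip\dn=(\up\ot\id)\circ(\id\ot\Delta).
\end{equation}

A \emph{sprinkle} for $p\subset q$ is an element $y\in W_Q$ which is minimal in $W_{\LR(m)}y$. Choose $P\in R$ with $\pa_Q(P)=1$, and put
\[ f_y=\pa_{\LR(m)}\pa_y(P)\in R_m. \]
By Notation \ref{not:poly} this is an element of $\BS(X_m)$. We also write $f_y$ for $\one\ot f_y\in\BS(X_p)$, and for multiplication by it.

\subsection{Second stage: light leaves}

\begin{defn}
A \emph{sprinkled path} $\tau$ subordinate to $X=[I_0,\ldots,I_d]$ consists of $(I_0,I_k)$-cosets $t_k$ for $0\le k\le d$, and a sprinkle for $t_{k-1}\subset t_k$ at each ascending step. We require $t_0=W_{I_0}$, with $t_{k-1}\subset t_k$ at ascending steps and $t_{k-1}\supset t_k$ at descending steps. The \emph{terminus} is $\term(\tau)=t_d$. For $d>0$, deleting the last step gives $X^-$ and $\tau^-$.
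\end{defn}

\begin{defn}
A \emph{light leaf} $\LL(\tau)$ is a diagram from $X$ to a reduced expression for $\term(\tau)$, defined recursively. For $d=0$ it is the identity. Otherwise
\begin{equation}\label{eq:LL}
\LL(\tau)=\begin{cases}
\rex\circ\,\up\circ f_y\circ\LL(\tau^-)&\text{if $\tau$ ends with $p\subset q$ and sprinkle $y$,}\\
\rex\circ\,\dn\circ(\LL(\tau^-)\ot\id)&\text{if $\tau$ ends with $q\supset p$.}
\end{cases}
\end{equation}
Here $\LL(\tau^-)$ is any light leaf for $\tau^-$ with target $X_p$ in the first case, and with target $X_q$ in the second. In the first case we have omitted $\ot\id_{[J,L]}$, which only restricts scalars.
\end{defn}

In \cite{EKLP} each rex move is counted with the step after it rather than the step before it. The double leaves below are unaffected by this.

\subsection{Third stage: double leaves}

\begin{defn}
Let $\tau$ and $\tau'$ be sprinkled paths subordinate to $(I,J)$-expressions $X$ and $X'$, with the same terminus $p$, and let $g\in R_p$. A \emph{double leaf} is a diagram
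\[ \DLL(\tau,\tau',g)=\flip\LL(\tau')\circ g\circ\LL(\tau)\co X\to X', \]
where the two light leaves have the same target, an anchored reduced expression for $p$.
\end{defn}

\subsection{Conclusion}

The following contains the main theorem of \cite[\S 7.10]{EKLP}.

\begin{thm}\label{thm:main}
Keep the assumptions of \S\ref{ssec:assume}. Let $X$ and $X'$ be $(I,J)$-expressions, and fix a $\Bbbk$-basis $\BB_p$ of each $R_p$. Choose one double leaf $\DLL(\tau,\tau',g)$ for each pair of sprinkled paths $\tau,\tau'$ subordinate to $X,X'$ with a common terminus $p$, and each $g\in\BB_p$. The evaluations of these double leaves form a $\Bbbk$-basis of $\Hom(\BS(X),\BS(X'))$.
\end{thm}

The choices made in different double leaves need not be related in any way.

\section{Proofs}\label{sec:proofs}

\subsection{Leading terms}

We begin with some language for triangularity arguments. It applies to modules and to bimodules.

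\begin{defn}
A \emph{filtration} of $N$ \emph{with values in} $G_1,\ldots,G_r$ is a chain of submodules $0=N_0\subset\cdots\subset N_r=N$, together with morphisms $\lead_a\co N_a\to G_a$ with kernel $N_{a-1}$. These morphisms need not be surjective. We say that $x\in N$ \emph{has leading term $g$ at $a$}, and write $\lead_a(x)=g$, if $x$ lies in $N_a$ and maps to $g$. Any finite totally ordered set may serve as the index set.
\end{defn}

Three properties are immediate.
\begin{description}
\item[Transport] A left exact additive functor $F$ gives a filtration of $F(N)$ with values in the $F(G_a)$. We use $\Hom(B,-)$ and tensoring with a free module. Thus a morphism $\varphi\co B\to N$ has leading term $\psi$ at $a$ if $\varphi(B)\subset N_a$ and $\lead_a\circ\,\varphi=\psi$.
\item[Refinement] If each $G_a$ has a filtration, then taking preimages gives a filtration of $N$, indexed lexicographically by pairs, with $\lead_{(a,b)}=\lead_b\circ\lead_a$.
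\item[Bases] Suppose that for each $a$, and each $g$ in a basis of $G_a$, we have an element with leading term $g$ at $a$. These elements form a basis of $N$, because for each $a$ they give a basis of $N_a/N_{a-1}$.
\end{description}

\subsection{The nilHecke algebra}

Let $\NH=\sum_{w\in W}R\,\pa_w\subset\End_\Bbbk(R)$ be the nilHecke algebra \cite{KK}. By \eqref{eq:nil} it is closed under composition, and
\begin{equation}\label{eq:leibniz}
\pa_w\circ f\in w(f)\,\pa_w+\sum_{\ell(x)<\ell(w)}R\,\pa_x.
\end{equation}
The $\pa_w$ are linearly independent over $R$. Indeed, over $\Frac(R)$ the operator $\pa_w$ is a nonzero multiple of $w$ plus a combination of shorter elements of $W$. By faithfulness these are distinct field automorphisms, so Dedekind's lemma applies.

The next lemma and its proof are classical, going back to \cite{Dem}.

\begin{lem}\label{lem:demazure}
Let $K\subset Q$.
\begin{enumerate}
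\item The $R^Q$-module $R^K$ has a filtration with values in $R^Q$, indexed by the $y\in W_Q$ which are minimal in $W_Ky$, such that $\lead_y(\pa_K\pa_yP)=1$ whenever $\pa_QP=1$.
\item We have $\End_{R^Q}(R)=\bigoplus_{x\in W_Q}R\,\pa_x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in W_Q$ put $P_x=\pa_{x^{-1}w_Q}P$. By \eqref{eq:nil},
\begin{equation}\label{eq:tri}
\pa_{x'}P_x=\delta_{x,x'}\qquad\text{for $x'\in W_Q$ with }\ell(x')\ge\ell(x).
\end{equation}
List the $x\in W_Q$ which are minimal in $xW_K$ by increasing length, as $x_1=\id,\ldots,x_r$. For all other $x\in W_Q$, the operator $\pa_x$ kills $R^K$. Let $N_a\subset R^K$ be the common kernel of the $\pa_{x_b}$ with $b>a$. For $s\in Q$, the operator $\pa_s\pa_{x_a}$ is either zero or $\pa_x$ with $x$ longer than $x_a$, so it kills $N_a$. Thus $\lead_a:=\pa_{x_a}$ maps $N_a$ to $R^Q$, with kernel $N_{a-1}$. The equation $x_a^{-1}w_Q=w_K.y$ matches the $x_a$ with the elements $y$ in (1), and then $\pa_K\pa_yP=P_{x_a}$. So (1) follows from \eqref{eq:tri}.

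Taking $K=\emptyset$ shows that the $P_x$ form a basis of $R$ over $R^Q$. Evaluation on this basis identifies $\End_{R^Q}(R)$ with a free $R$-module of rank $|W_Q|$. By \eqref{eq:tri} the $\pa_x$ become the rows of a unitriangular matrix, which proves (2).
\end{proof}

\begin{notation}
Let $\NH(I,J)$ be the space of linear maps $T\co R^J\to R^I$ such that $T\pa_J\in\NH$. For such a map and an $(I,J)$-coset $p$, write
\[ T\pa_J=\sum_wc_w(T)\,\pa_w,\qquad \lambda_p(T)=w_I\bigl(c_{\ma p}(T)\bigr). \]
The coefficients $c_w(T)$ determine $T$, since $\pa_J$ maps onto $R^J$.
\end{notation}

\begin{lem}\label{lem:coeff}
Let $T\in\NH(I,J)$.
\begin{enumerate}
\item If $w$ has maximal length subject to $c_w(T)\neq0$, then $w=\ma p$ for an $(I,J)$-coset $p$.
\item We have $\lambda_p(T)\in R_p$ for every $(I,J)$-coset $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $T\pa_J\pa_t=0$ for $t\in J$, and $\pa_sT\pa_J=0$ for $s\in I$. Comparing coefficients by means of \eqref{eq:nil} gives
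\begin{align}
c_w&=0&&\text{unless $w$ is the longest element of $wW_J$,}\label{eq:right}\\
s(c_{sw})&=-\pa_s(c_w)&&\text{if $s\in I$ and $sw<w$.}\label{eq:left}
\end{align}
Let $w$ be as in (1). If $sw>w$ for some $s\in I$, then \eqref{eq:left} gives $s(c_w)=-\pa_s(c_{sw})=0$, a contradiction. So $w$ is longest in $W_Iw$, and also in $wW_J$ by \eqref{eq:right}. Hence it is longest in its double coset.

For (2), let $r\in\LR(p)$ and $s=w_Irw_I\in I$. As $r\mi pW_J=\mi pW_J$, it follows from \eqref{eq:maxmin} that $s\ma p\in\ma pW_J$. So $c_{s\ma p}=0$ by \eqref{eq:right}, and then $\pa_s(c_{\ma p})=0$ by \eqref{eq:left}. This says that $r$ fixes $\lambda_p(T)$.
\end{proof}

\subsection{Evaluation of pushforwards and rex moves}

Let $X=[I_0,\ldots,I_d]$ be an $(I,J)$-expression. Each $\pa_{\sigma_k}$ maps $R^{I_k}$ to $R^{I_{k-1}}$ and is linear over $R^{I_{k-1}\cup I_k}$. So there is a well-defined map
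\[ \Op\co\BS(X)\to\NH(I,J),\qquad a_0\ot\cdots\ot a_d\mapsto a_0\circ\pa_{\sigma_1}\circ a_1\circ\cdots\circ\pa_{\sigma_d}\circ a_d. \]
For a concatenation of expressions we have $\Op(a\ot b)=\Op(a)\circ\Op(b)$.

\begin{lem}\label{lem:push}
Every pushforward $\varphi$ satisfies $\Op\circ\,\varphi=\Op$.
\end{lem}

\begin{proof}
By the concatenation formula it is enough to check the generators. For $\Delta$ the claim is \eqref{eq:frob}. For $\pa$ it says that $\pa^J_L(fb)=\pa^J_L(f)b$ for $b\in R^L$. On both sides of an upward crossing, $f\in R^J$ gives the operator $b\mapsto fb$. On both sides of a downward crossing it gives $b\mapsto\pa^J_{Jst}(fb)$.
\end{proof}

Now let $X\expr p$, and define
\[ \pi_X=\lambda_p\circ\Op\co\BS(X)\to R_p. \]
Use \eqref{eq:leibniz} to move all polynomials in $\Op(a)\pa_J$ to the left. Since $X$ is reduced, we find
\begin{gather}
\Op(a)\,\pa_J\in R\,\pa_{\ma p}+\sum_{\ell(x)<\ell(\ma p)}R\,\pa_x,\label{eq:top}\\
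\pi_X(a_0\ot\cdots\ot a_d)=\prod_{k=0}^d(w_I\sigma_1\cdots\sigma_k)(a_k).\label{eq:pi}
\end{gather}
By \eqref{eq:pi} the map $\pi_X$ is a ring homomorphism, and by \eqref{eq:maxmin} it is a bimodule map. If $X$ is anchored, the product of the $\sigma_k$ along the initial descent is $w_Iw_{\LR(p)}$. Therefore
\begin{equation}\label{eq:anchor}
\pi_X(f)=f\qquad\text{for $X$ anchored and }f\in R_p.
\end{equation}
We drop the subscript of $\pi$ when the expression is clear.

\begin{lem}\label{lem:rex}
Every rex move satisfies $\pi\circ\rex=\pi$.
\end{lem}

\begin{proof}
For elementary rex moves which are pushforwards, this follows from Lemma \ref{lem:push}. There remains the pullback $A\circ U\circ C\to A\circ U'\circ C$ of a switchback. Since $U$ goes up once and then down once, $\BS(U)$ is generated by $\one$ as a bimodule. So the source is spanned by elements $a\ot\one\ot c$, and the move sends such an element to $a\ot\one\ot c$. Both expressions are reduced for the same coset, so $\sigma_U=\sigma_{U'}$. Hence \eqref{eq:pi} takes the same value on the two elements.
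\end{proof}

\subsection{Evaluation of singlestep light leaves}

\begin{prop}\label{prop:E}
Let $Q,J\subset L$. The $(R^Q,R^J)$-bimodule $E=\Hom_{R^L}(R^J,R^Q)$ has a filtration indexed by the $(Q,J)$-cosets $m\subset W_L$, with values in $R_m$. For every $X\expr m$, the map $\Op\co\BS(X)\to E$ has leading term $\pi_X$ at $m$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:demazure}(2), every $T\in E$ lies in $\NH(Q,J)$, and $c_w(T)=0$ for $w\notin W_L$. Order the cosets by increasing $\ell(\ma m)$, breaking ties arbitrarily. Let $E_m$ be the common kernel of the $\lambda_{m'}$ with $m'$ after $m$, and let $\lead_m=\lambda_m\co E_m\to R_m$. By Lemma \ref{lem:coeff}(1) the common kernel of all the $\lambda_m$ is zero, so this is a filtration of vector spaces.

Let $T\in E_m$. By Lemma \ref{lem:coeff}(1) again, $c_w(T)=0$ when $\ell(w)>\ell(\ma m)$. Let $a\in R^Q$ and $b\in R^J$. Since $b$ commutes with $\pa_J$, we get from \eqref{eq:leibniz} that
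\[ c_w(aTb)=a\,c_w(T)\,w(b)\qquad\text{for }\ell(w)\ge\ell(\ma m). \]
Hence $aTb\in E_m$, and $\lambda_m(aTb)=a\,\lambda_m(T)\,\mi m(b)$ by \eqref{eq:maxmin}. So we have a filtration of bimodules.

Finally let $X\expr m$. Then $\Op$ takes values in $E$, as all $\sigma_k$ lie in $W_L$. It takes values in $E_m$ by \eqref{eq:top}, and its leading term is $\pi_X$ by definition.
\end{proof}

\begin{ex}
Let $L=\{s,t\}$ have type $A_2$, with $Q=\{s\}$ and $J=\{t\}$. There are two cosets, with longest elements $sts$ and $st$, and with standard bimodules $R^s$ and $R$. For $T\in E$, equations \eqref{eq:right} and \eqref{eq:left} say that
\[ T\pa_t=g\,\pa_{sts}+s(f)\,\pa_{st}+\pa_s(f)\,\pa_t,\qquad g\in R^s,\ f\in R. \]
Thus $T(b)=g\,\pa_{ts}(b)+\pa_s(fb)$. The two summands are the operators of $g\in\BS([Q,L,J])$ and $f\in\BS([Q,\emptyset,J])$, and their leading terms are $g$ and $f$.
\end{ex}

Return to the notation of \S\ref{ssec:step}. Lemma \ref{lem:grass} gives
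\[ R_q=\mi q(R^Q)\subset\mi q(R_m)=R_p. \]
Moreover $\mi p$ and $\mi q$ agree on $R^L$. So $R^I$ and $R^L$ both act on $R_p$ through the subring $R_q$, and a filtration of $R_p$ as an $R_q$-module is also one of $(R^I,R^L)$-bimodules.

\begin{prop}\label{prop:step}
The following hold for all choices made in \S\ref{ssec:step}, with filtrations which do not depend on these choices.
\begin{enumerate}
\item The $R_q$-module $R_p$ has a filtration indexed by the sprinkles $y$, with values in $R_q$, such that $\lead_y(\pi_{X_p}(f_y))=1$. In particular $R_p$ is free of finite rank over $R_q$.
\item We have $\pi_{X_p}\circ\flip\up=\pi_{X_q}$.
\item The $(R_q,R^J)$-bimodule $R_q\ot_{R^L}R^J$ has a filtration indexed by the $(I,J)$-cosets $p\subset q$, with values in $R_p$, such that
\[ \lead_p\bigl((\pi_{X_q}\ot\id)\circ\flip\dn\bigr)=\pi_{X_p}. \]
\end{enumerate}
\end{prop}

\begin{proof}
Since $\sigma_Z=w_I\mi qw_Q$, formula \eqref{eq:pi} gives
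\begin{equation}\label{eq:concat}
\pi_{X_p}(a\ot b)=\pi_Z(a)\,\mi q\bigl(\pi_{X_m}(b)\bigr),\qquad \pi_{X_q}(a\ot h)=\pi_Z(a)\,\mi q(h),
\end{equation}
for $a\in\BS(Z)$, $b\in\BS(X_m)$ and $h\in\BS(X_n)=R^Q$. In particular $\pi_Z(a)\in R_q$.

(1) By \eqref{eq:concat} and \eqref{eq:anchor} we have $\pi_{X_p}(f_y)=\mi q(f_y)$. Apply $\mi q$ to the filtration of Lemma \ref{lem:demazure}(1), with $K=\LR(m)$.

(2) Every element of $\BS(X_q)$ has the form $a\ot\one$. As $\flip\ELL$ is a pullback, $\flip\up$ sends it to $a\ot\one$. By \eqref{eq:concat}, both sides take the value $\pi_Z(a)$ on it.

(3) Since $\pa^J_L$ is a Frobenius trace, the map
\[ \Theta\co R_q\ot_{R^L}R^J\to E,\qquad r\ot f\mapsto\mi q^{-1}(r)\circ\pa^J_L\circ f, \]
is an isomorphism of bimodules, if we identify $R_q$ with $R^Q$ by $\mi q^{-1}$. Pull back the filtration of Proposition \ref{prop:E} along $\Theta$, with $\lead_p=\mi q\circ\lead_m\circ\,\Theta$. This is a bimodule map to $R_p$ because $\mi p=\mi q\,\mi m$.

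By \eqref{eq:mates} we have $\flip\dn=\id_Z\ot\varphi$ for a pushforward $\varphi\co X_m\to X_n\circ[L,J]$. On $\BS(X_n\circ[L,J])=R^Q\ot_{R^L}R^J$ we have $\Op(h\ot f)=h\circ\pa^J_L\circ f$. So \eqref{eq:concat} and Lemma \ref{lem:push} give
\[ \Theta\bigl((\pi_{X_q}\ot\id)(a\ot\varphi(b))\bigr)=\mi q^{-1}(\pi_Z(a))\Op(\varphi(b))=\mi q^{-1}(\pi_Z(a))\Op(b). \]
By Proposition \ref{prop:E}, this has leading term $\mi q^{-1}(\pi_Z(a))\,\pi_{X_m}(b)$ at $m$. Applying $\mi q$ gives $\pi_{X_p}(a\ot b)$.
\end{proof}

\subsection{Evaluation of light leaves}

We now run the two inductions. The filtrations are built from those of Proposition \ref{prop:step}, so they do not depend on the choice of light leaves. By Lemma \ref{lem:rex}, the rex move in \eqref{eq:LL} affects neither statement, and we omit it. In both proofs $B=\BS(X^-)$, and the last step of $X$ is $[J,L]$ or $[L,J]$, with $L=Js$.

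\begin{prop}\label{prop:flipped}
For every expression $X$, the bimodule $\BS(X)$ has a filtration indexed by the sprinkled paths $\tau$ subordinate to $X$, with values in $R_{\term(\tau)}$, such that every light leaf satisfies
\[ \lead_\tau(\flip\LL(\tau))=\pi. \]
\end{prop}

\begin{proof}
For $X=[I]$ there is one path, and $\BS(X)=R^I$ is the standard bimodule of its terminus. Now assume that $B$ has been filtered.

If the last step ascends, then $\BS(X)$ is $B$ with scalars restricted. Refine its filtration by Proposition \ref{prop:step}(1). The map $\flip\LL(\tau)=\flip\LL(\tau^-)\circ f_y\circ\flip\up$ has leading term
\[ \pi\circ f_y\circ\flip\up=\pi(f_y)\cdot\pi_{X_q} \]
at $\tau^-$, by Proposition \ref{prop:step}(2). This in turn has leading term $\pi_{X_q}$ at $y$.

If the last step descends, then $\BS(X)=B\ot_{R^L}R^J$. Transport the filtration of $B$ and refine it by Proposition \ref{prop:step}(3). The map $\flip\LL(\tau)=(\flip\LL(\tau^-)\ot\id)\circ\flip\dn$ has leading term $(\pi\ot\id)\circ\flip\dn$ at $\tau^-$. This in turn has leading term $\pi_{X_p}$ at $p$.
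\end{proof}

\begin{prop}\label{prop:light}
Let $X=[I_0,\ldots,I_d]$ be an expression and $r$ an $(I_0,I_d)$-coset. The $R_r$-module $\Hom(\BS(X),R_r)$ has a filtration indexed by the sprinkled paths $\tau$ subordinate to $X$ with terminus $r$, with values in $R_r$, such that every light leaf satisfies
\[ \lead_\tau(\pi\circ\LL(\tau))=1. \]
\end{prop}

\begin{proof}
Let $X=[I]$. Since $R$ is a domain, a nonzero bimodule map $R^I\to R_r$ exists only if $\mi r$ fixes $R^I$ pointwise. In that case $\mi r$ acts as an element of the Galois group $W_I$ of $\Frac(R)$ over $\Frac(R^I)$, so $r=W_I$ by faithfulness. For $r=W_I$ the module is $R^I\cdot\id$, as required. Now assume the result for $B$.

Suppose that the last step descends. Write $r=p$, and let $q$ be the $(I_0,L)$-coset containing $p$. Then $\tau\mapsto\tau^-$ matches the paths with terminus $p$ and those with terminus $q$. Since $R_p$ is free of finite rank over $R_q$, restriction to $B\ot1$ gives
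\[ \Hom(B\ot_{R^L}R^J,R_p)\cong\Hom(B,R_p)\cong R_p\ot_{R_q}\Hom(B,R_q). \]
Transport the filtration of $\Hom(B,R_q)$. By \eqref{eq:mates} and Proposition \ref{prop:step}(2), the map $\pi\circ\LL(\tau)$ corresponds to $1\ot(\pi\circ\LL(\tau^-))$, which has leading term $1$.

Suppose that the last step ascends, and write $r=q$. The Frobenius adjunction $h\mapsto(h\ot\id)\circ(\id\ot\Delta)$ is an isomorphism of $R_q$-modules
\[ \Hom(\BS(X),R_q)\cong\Hom(B,R_q\ot_{R^L}R^J), \]
whose inverse is composition with $\id\ot\pa^J_L$. By \eqref{eq:mates} it sends $\pi\circ\LL(\tau)$ to
\[ \psi=(\pi\ot\id)\circ\flip\dn\circ f_y\circ\LL(\tau^-). \]
Apply $\Hom(B,-)$ to the filtration of Proposition \ref{prop:step}(3), which gives a filtration with values in the modules $\Hom(B,R_p)$. Refine it by the inductive hypothesis, and then by Proposition \ref{prop:step}(1). The result has values in $R_q$. It is indexed by the triples $(p,\tau^-,y)$, that is, by the sprinkled paths with terminus $q$. The successive leading terms of $\psi$ are
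\[ \psi\ \xmapsto{\ \lead_p\ }\ \pi(f_y)\cdot\bigl(\pi\circ\LL(\tau^-)\bigr)\ \xmapsto{\ \lead_{\tau^-}\ }\ \pi(f_y)\ \xmapsto{\ \lead_y\ }\ 1. \qedhere \]
\end{proof}

\subsection{Double leaves}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $\Hom(\BS(X),-)$ to the filtration of $\BS(X')$ from Proposition \ref{prop:flipped}, and refine by Proposition \ref{prop:light}. This gives a filtration of $\Hom(\BS(X),\BS(X'))$ indexed by the pairs $(\tau',\tau)$ with a common terminus $p$, with values in $R_p$. By \eqref{eq:anchor}, any double leaf $\DLL(\tau,\tau',g)$ has leading term
\[ \pi\circ g\circ\LL(\tau)=g\cdot\bigl(\pi\circ\LL(\tau)\bigr) \]
at $\tau'$, and this has leading term $g$ at $\tau$. As $g$ runs over a basis of $R_p$, the double leaves form a basis.
\end{proof}

\begin{rem}
The Hom formula for Bott--Samelson bimodules, which is an input in \cite{EKLP}, can now be read off. Restore the grading, in which $\deg V=2$ and $\one\in\BS(X)$ has degree $-\sum_k\ell(\sigma_k)$, and take each $P$ homogeneous. The flip preserves the degrees of the generators, and a pullback preserves $\one$. Hence rex moves have degree zero, and
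\begin{gather*}
\deg\dn=\ell(\ma q)-\ell(\ma p),\qquad \deg\up=\deg\dn-\ell(L)+\ell(J),\\
\deg f_y=2\bigl(\ell(Q)-\ell(\LR(m))-\ell(y)\bigr).
\end{gather*}
Let $\deg\tau$ be the sum of these contributions along $\tau$, and write $\gd$ for graded dimension. Theorem \ref{thm:main} gives
\[ \gd\Hom(\BS(X),\BS(X'))=\sum_{\term(\tau)=\term(\tau')}v^{\deg\tau+\deg\tau'}\,\gd R_{\term(\tau)}. \]
For the general formula, see \cite{Wil,Abe2}.
\end{rem}

\end{document}
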